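\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hf}{\hat f}
\newcommand{\hS}{\hat\Sigma}
\begin{document}

\begin{titlepage}
\vspace*{15mm}
\begin{center}
{\large\textbf{Uniqueness of Static Black Hole String Backgrounds\\ without Spatial Symmetry}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{25mm}
\begin{abstract}
We prove a uniqueness theorem of Israel type for static solutions of the string effective action with linear dilaton asymptotics. No spatial symmetry is assumed, and the horizon may have several components, degenerate or not. The Kalb-Ramond field is taken to be magnetic and the exterior to carry a spin structure compatible with the vacuum. In subcritical dimensions every such black hole is the product of the two-dimensional charged black hole with a compact space. In five dimensions this leaves only the flat and closed backgrounds of Chiou-Lahanas, Diamandis and Georgalas, with their electric and Kalb-Ramond charges. The proof holds in any dimension and also covers the non-extremal NS five-brane throat. A consequence for brane cosmology is noted.
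\end{abstract}
\end{titlepage}

\section*{Introduction}

In the presence of a central charge deficit the vacuum of String Theory has a dilaton linear in one coordinate \cite{linear}, and the same happens in the throat of NS five-branes \cite{CHS}. The basic black hole with these asymptotics is the two-dimensional one \cite{2d}, together with its charged version \cite{MNY} and its product with a three-sphere \cite{GS}. Chiou-Lahanas, Diamandis and Georgalas \cite{CDG} derived the five-dimensional backgrounds of this type and used them for brane cosmology. They argued for uniqueness in the metric-dilaton sector, assuming a maximally symmetric three-space. For non-zero charges they also prescribed the form of the dilaton, and obtained no general uniqueness statement. Other studies of Liouville potentials likewise impose enough symmetry to reach ordinary differential equations \cite{PW,CHM,GKMN,CGS}. For asymptotically flat static black holes, on the other hand, symmetry is a conclusion and not an assumption \cite{Israel,BM,charged,degenerate,MS,GIS}. The proofs that allow several horizons rest on the positivity of the ADM mass, and so do not apply to linear dilaton backgrounds.

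In this work we remove both the symmetry assumption and the dilaton ansatz, with both charges present. In the first section we reduce the field equations to a spatial slice and state the boundary conditions. In the next section we prove the theorem. We double the slice across the horizon, following Bunting and Masood-ul-Alam \cite{BM}, but we keep the string metric fixed and shift only the dilaton. A spinor argument in the manner of Witten \cite{Witten} shows that the shifted configuration is the linear dilaton vacuum, and this determines all the fields. In particular the horizon is connected, and in subcritical dimensions this holds even for extremal black holes. We then show by examples what happens when the assumptions are dropped. In the last section we comment on the acceleration of a brane moving in these backgrounds.

\section*{Static String Effective Action Backgrounds}

We use the string frame action of \cite{CDG} in $D\ge 3$ dimensions, with $f=2\phi$,
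\be
S=\frac{1}{2\kappa^2}\int d^Dx\sqrt{-G}\,e^{-f}\Big\{R+(\nabla f)^2-\frac1{12}H^2-\frac14F^2-\Lambda\Big\},
\ee
where $dH=dF=0$. Throughout $\Lambda\le0$, the subcritical case being $\Lambda<0$. For any metric, three-form and function $f$ we write $\Delta_f=\Delta-\nabla f\cdot\nabla$ and
\be
\cR_{ab}(f)=R_{ab}+\nabla_a\nabla_bf-\frac14H_{acd}H_b{}^{cd},\qquad
\cS(f)=R+2\Delta f-|\nabla f|^2-\frac1{12}H^2 .
\ee
The field equations are
\be
\cR_{\mu\nu}=\frac12F_{\mu\rho}F_\nu{}^{\rho},\quad \cS=\Lambda+\frac14F^2,\quad
\nabla^\mu(e^{-f}F_{\mu\nu})=0,\quad \nabla^\mu(e^{-f}H_{\mu\nu\rho})=0 .
\label{eom}
\ee

By a static background we mean a solution of the form
\be
ds^2=-N^2dt^2+h,\qquad F=\sqrt2\,d\alpha\wedge dt+\cF ,
\label{static}
\ee
where $h$, $N$, $\alpha$, $f$ and the forms $\cF$, $H$ are smooth fields on a connected $(D-1)$-manifold $\Sigma$, with $N>0$ in its interior. Thus $H$ has no time component. In five dimensions this says that the dual vector field is electric, as in \cite{CDG}. A magnetic Maxwell field $\cF$ is allowed.

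From now on all curvatures and derivatives refer to $h$. Put $E=d\alpha/N$. The spacetime value of $\cS$ equals the spatial one minus $2N^{-1}\Delta_fN$, and $F^2=\cF^2-4|E|^2$. Equations (\ref{eom}) therefore give
\begin{align}
\Delta_fN&=E\cdot\nabla\alpha,\qquad \Delta_f\alpha=E\cdot\nabla N,\label{pot}\\
\cS(f)&=\Lambda+|E|^2+\tfrac14\cF^2,\label{scal}\\
\cR_{ab}(f)&=N^{-1}\nabla_a\nabla_bN-E_aE_b+\tfrac12\cF_{ac}\cF_b{}^c .\label{ric}
\end{align}

The linear dilaton vacuum lives on $\mathbb R\times Y$. It has $N=1$, $F=0$ and
\be
h_0=dr^2+g_0,\qquad H=H_0,\qquad f=-\beta r,\qquad \beta=\sqrt{\tfrac16H_0^2-\Lambda}>0 .
\label{vac}
\ee
Here $(Y,g_0)$ is compact and connected. It is the product of a Ricci-flat manifold admitting a parallel spinor and a group with a bi-invariant metric, and either factor may be absent. The components of $H_0$ in an orthonormal frame are the structure constants of the group. The two cases of \cite{CDG} have $g_0=\ell^2d\Omega_3^2$ and $\beta^2=4k/\ell^2-\Lambda$. For $k=0$ the space $Y$ is a flat three-torus, of arbitrary size and shape, and $H_0=0$. For $k=1$ it is a three-sphere of radius $\ell$ and $H_0$ is $2/\ell$ times the volume form.

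We assume that $(\Sigma,h)$ is complete as a metric space, with compact and possibly empty boundary, and we impose the following conditions.

\medskip\noindent
(i) \emph{Infinity.} $\Sigma$ has an end $\Sigma_\infty=[r_0,\infty)\times Y$ on which $h-h_0$, $f+\beta r$, $N-1$ and $\alpha$, together with their first two derivatives, are $O(e^{-\delta r})$ for some $\delta>\beta/2$. The forms $H-H_0$ and $\cF$ are also $O(e^{-\delta r})$.

\medskip\noindent
(ii) \emph{Non-degenerate horizons.} On $\partial\Sigma$ we have $N=0$, $dN\neq0$ and $d\alpha=0$. The fields extend smoothly to the double $\hS$ of $\Sigma$, with $N$ odd and $h,f,\alpha,H,\cF$ even under the reflection. If $\partial\Sigma$ is empty we set $\hS=\Sigma$.

\medskip\noindent
(iii) \emph{Degenerate horizons.} On $\Sigma\setminus\Sigma_\infty$ the functions $N$ and $\alpha$ are bounded and $\int Ne^{-f}dV_h$ is finite.

\medskip\noindent
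(iv) \emph{Spin structure.} $\Sigma$ has a spin structure whose restriction to $\Sigma_\infty$ admits, in the vacuum (\ref{vac}), a non-zero spinor parallel for
\be
\nabla^+_a=\nabla_a+\tfrac18H_{abc}\gamma^{bc}.
\ee

The mass appears at order $e^{-\beta r}$, so (i) asks for just over half of the natural decay rate, as is usual in the asymptotically flat case. Condition (ii) expresses regularity at a bifurcation surface, $\hS$ being the Einstein-Rosen bridge. Condition (iii) is empty if $\Sigma$ has no other end, and it holds near any smooth degenerate horizon with compact section. Indeed, in Gaussian null coordinates $ds^2=-x^2A\,dv^2+2dv(dx+x\omega)+g$ one has $|dx|_h=O(x)$ and $NdV_h=dx\,dV_g$. Such a horizon is therefore a complete end on which the integral converges. For $Y=S^3$ condition (iv) only says that $\Sigma$ is spin, and for $Y=T^3$ it says that periodic fermions are allowed. It always holds if $\Sigma$ is topologically a cylinder over $Y$.

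\section*{Uniqueness of the Black Hole Solutions}

We first bound the potentials. By (\ref{pot}) the functions $z_\pm=N\pm\alpha$ satisfy
\be
\Delta_fz_\pm=\pm E\cdot\nabla z_\pm,\qquad
\nabla\cdot(Ne^{-f}\nabla z_\pm)=e^{-f}|\nabla z_\pm|^2\ge0 .
\label{z}
\ee
On a complete manifold there are compactly supported cutoffs $\eta_j$, equal to one on an exhausting sequence of sets, with $|\nabla\eta_j|\le1/j$. For $c>1$ the function $\zeta=\max(z_\pm-c,0)$ is bounded on $\Sigma$ and vanishes at large $r$. Multiply the second equation in (\ref{z}) by $\eta_j^2\zeta$ and integrate over $\Sigma$. There is no boundary term because $N=0$ on $\partial\Sigma$, and the Cauchy-Schwarz inequality gives
\[
\int Ne^{-f}\eta_j^2|\nabla\zeta|^2\le4\int Ne^{-f}\zeta^2|\nabla\eta_j|^2 .
\]
The right side tends to zero by (iii). Hence $\zeta=0$ for all $c>1$, that is $z_\pm\le1$.

On $\partial\Sigma$ the inequality is strict, since the inward derivative of $z_\pm$ there is $|dN|>0$. The strong maximum principle, applied in the interior, leaves two possibilities up to the sign of $F$:
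\[
\begin{array}{ll}
\text{non-extremal case:}& N+|\alpha|<1\ \text{ everywhere on }\Sigma,\\[2pt]
\text{extremal case:}& \alpha=1-N\ \text{ and }\ \partial\Sigma=\emptyset .
\end{array}
\]

In both cases $1+z_\pm>0$ on the whole of $\hS$, including the half where $N<0$. We may therefore define on $\hS$ the shifted dilaton
\be
\hf=f-\ln W,\qquad W=\tfrac14(1+z_+)(1+z_-)=\tfrac14\big[(1+N)^2-\alpha^2\big].
\label{W}
\ee
By (ii), $E$ is smooth on $\hS$ and (\ref{pot})--(\ref{ric}) hold there. The functions $v_\pm=\ln(1+z_\pm)$ obey $\Delta_fv_\pm=\pm E\cdot\nabla v_\pm-|\nabla v_\pm|^2$. For any $v$ one has $\cS(f-v)=\cS(f)-2\Delta_fv-|\nabla v|^2$. Taking $v=\ln W$ and using (\ref{scal}) we find a sum of squares,
\be
4V\equiv\cS(\hf)-\Lambda=\big|E-d(v_+-v_-)\big|^2+\tfrac14\cF^2\ \ge\ 0 .
\label{V}
\ee
Equation (\ref{ric}) becomes
\be
\cR_{ab}(\hf)=N^{-1}\nabla_a\nabla_bN-\nabla_a\nabla_b\ln W-E_aE_b+\tfrac12\cF_{ac}\cF_b{}^c .
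\label{Rhat}
\ee
Since $\ln W=N-1$ up to terms quadratic in $N-1$ and $\alpha$, the linear terms in (\ref{Rhat}) cancel at infinity. Thus on $\Sigma_\infty$
\be
V=O(e^{-2\delta r}),\qquad \cR_{ab}(\hf)=O(e^{-2\delta r}).
\label{fast}
\ee

\subsection*{Construction of a Parallel Spinor.}

In this subsection all integrals and $L^2$ norms, on $\hS$ and on its hypersurfaces, carry the weight $e^{-\hf}$. The $\gamma_a$ are Hermitian, with $\{\gamma_a,\gamma_b\}=2h_{ab}$, and $\nabla^+$ preserves the spinor norm. We set
\[
\cD=\gamma^a\nabla_a+\tfrac1{24}H_{abc}\gamma^{abc}-\tfrac12\gamma^a\partial_a\hf .
\]
This operator is formally anti-Hermitian, because
\be
e^{\hf}\nabla_a\big(e^{-\hf}\langle\psi,\gamma^a\chi\rangle\big)=\langle\psi,\cD\chi\rangle+\langle\cD\psi,\chi\rangle .
\label{skew}
\ee
We use two known identities, valid for any metric, any $\hf$ and any closed $H$:
\begin{align}
\cD^2\psi&=\big(\nabla^{+a}\nabla^+_a-\nabla^a\hf\,\nabla_a^+\big)\psi-\tfrac14\cS(\hf)\psi,\label{Lich}\\
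\cD\nabla^+_a\psi-\nabla^+_a\cD\psi&=\tfrac12\big(\cR_{ab}(\hf)+\mathcal A_{ab}\big)\gamma^b\psi .\label{Ricci}
\end{align}
In the first term of (\ref{Ricci}) the free index is transported with the connection of opposite torsion. The real antisymmetric tensor $\mathcal A_{ab}$ is a constant multiple of $e^{\hf}\nabla^c(e^{-\hf}H_{abc})$. Both identities are given in \cite{CSW}. The first goes back to Bismut for constant dilaton \cite{Bismut} and to Perelman for $H=0$ \cite{Perelman}.

In the vacuum $dr$ and $H_0$ are $\nabla^+$-parallel. Hence $\cD$ maps the finite-dimensional space of $\nabla^+$-parallel spinors to itself, and by (\ref{Lich}) its square there is $-\Lambda/4\ge0$. By (iv) we can choose a parallel spinor $\epsilon$ of unit norm with
\[
\cD\epsilon=\mu\epsilon,\qquad \mu\in\mathbb R,\qquad 4\mu^2=-\Lambda .
\]
We transfer $\epsilon$ to $\Sigma_\infty$, relating the orthonormal frames of $h_0$ and $h$ by the symmetric square root. We then cut it off near $r=r_0$ and extend it by zero to $\hS$. With $P=\cD-\mu$, condition (i) gives $|\nabla^+\epsilon|+|P\epsilon|=O(e^{-\delta r})$. The weight grows like $e^{\beta r}$, so $P\epsilon$ is square integrable while $\epsilon$ is not.

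Equation (\ref{Lich}), together with (\ref{skew}) for $\chi=P\psi$, gives for every spinor
\be
e^{\hf}\nabla_a\Big(e^{-\hf}\,{\rm Re}\langle\psi,\nabla^{+a}\psi-\gamma^aP\psi\rangle\Big)
=|\nabla^+\psi|^2+V|\psi|^2-|P\psi|^2 .
\label{div}
\ee
The central step is to estimate the flux $I(r)$ of this current, for $\psi=\epsilon$, through a surface $Y_r$ of constant $r$.

Let $\nu$ be the outward unit normal, $K$ the extrinsic curvature and $\theta={\rm tr}K-\partial_\nu\hf$. The label $Y$ marks the objects built from the metric, three-form and dilaton $\hf$ induced on $Y_r$. In tangential directions $\nabla_i=\nabla^Y_i+\frac12K_{ij}\gamma^j\gamma_\nu$, whence $\cD=\gamma_\nu(\nabla^+_\nu+\theta/2)+\cD_Y$ and
\[
I(r)=\int_{Y_r}\Big(-\frac\theta2|\epsilon|^2+{\rm Re}\langle\epsilon,\gamma_\nu(\mu-\cD_Y)\epsilon\rangle\Big).
\]
The second term of the integrand is at most $\frac\beta4|\epsilon|^2+\frac1\beta|(\mu-\cD_Y)\epsilon|^2$. Applying (\ref{skew}) and (\ref{Lich}) on the closed manifold $Y_r$ we have
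\[
\int_{Y_r}|(\mu-\cD_Y)\epsilon|^2=\int_{Y_r}\Big(|\nabla^{Y+}\epsilon|^2+\tfrac14(\cS_Y-\Lambda)|\epsilon|^2\Big),
\]
and therefore
\be
I(r)\le\frac1\beta\int_{Y_r}\Big(|\nabla^{Y+}\epsilon|^2+\tfrac14\big[\cS_Y-\Lambda-\theta^2+(\theta-\beta)^2\big]|\epsilon|^2\Big).
\label{flux}
\ee
Now insert in $\cS(\hf)$ the Gauss equation $R=R_Y+2R_{\nu\nu}-({\rm tr}K)^2+|K|^2$ and the decomposition $\Delta\hf=\Delta_Y\hf+\nabla_\nu\nabla_\nu\hf+{\rm tr}K\,\partial_\nu\hf$. The result is
\be
\cS_Y-\Lambda-\theta^2=4V-2\cR_{\nu\nu}(\hf)-|K|^2-\tfrac14H_{\nu ij}H_\nu{}^{ij}.
\label{gauss}
\ee
By (i) the quantities $K$, $H_{\nu ij}$, $\theta-\beta$ and $\nabla^{Y+}\epsilon$ are $O(e^{-\delta r})$. With (\ref{fast}) and (\ref{gauss}), the integrand of (\ref{flux}) is $O(e^{-2\delta r})$. Since $2\delta>\beta$,
\be
\limsup_{r\to\infty}I(r)\le0 .
\label{zero}
\ee
This plays the part of the vanishing ADM mass in \cite{BM}.

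Next, the image under $P$ of the smooth compactly supported spinors is dense in $L^2$. To see this let $\xi\in L^2$ be orthogonal to the image. Then $(\cD+\mu)\xi=0$, and $\xi$ is smooth by ellipticity. Identity (\ref{div}) holds equally with $-\mu$ in place of $\mu$. Integrating it for $\eta_j\xi$, with cutoffs on $\hS$, we get
\[
\|\nabla^+(\eta_j\xi)\|\le\|(\cD+\mu)(\eta_j\xi)\|\le\|\xi\|/j .
\]
So $\xi$ is parallel and has constant norm. The weighted volume of $\Sigma_\infty$ is infinite, and hence $\xi=0$.

We can thus choose compactly supported $\chi_j$ such that $\psi_j=\epsilon+\chi_j$ satisfies $\|P\psi_j\|\to0$. Integrating (\ref{div}) and using (\ref{zero}) gives
\be
\int_{\hS}\big(|\nabla^+\psi_j|^2+V|\psi_j|^2\big)\le\|P\psi_j\|^2\longrightarrow0 .
\label{limit}
\ee
For a function $v$ vanishing at large $r$, integration by parts gives
\[
\int_{r_0}^\infty v^2e^{\beta r}dr\le\frac4{\beta^2}\int_{r_0}^\infty(\partial_rv)^2e^{\beta r}dr .
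\]
Take $v=|\chi_j-\chi_k|$, for which $|\nabla v|\le|\nabla^+(\psi_j-\psi_k)|$. It follows that $\chi_j$ converges in $L^2(\Sigma_\infty)$. By the Poincar\'e inequality it also converges in $H^1$ on every bounded connected smooth domain that meets $\Sigma_\infty$.

The limit $\psi$ of the $\psi_j$ is not zero, because $\epsilon\notin L^2(\Sigma_\infty)$. It satisfies
\be
\nabla^+\psi=0,\qquad \cD\psi=\mu\psi ,
\label{parallel}
\ee
so it is smooth and of constant norm, and (\ref{limit}) forces $V=0$. The left side of (\ref{Ricci}) vanishes too. A non-zero real vector acts invertibly on spinors, so $\cR_{ab}(\hf)+\mathcal A_{ab}=0$. Taking the symmetric part, we have proved that on $\hS$
\be
E=d(v_+-v_-),\qquad \cF=0,\qquad \cR_{ab}(\hf)=0 .
\label{rigid}
\ee

\subsection*{Integration of the Field Equations.}

Both cases will be settled with the following observation. \emph{If $\hS$ has a Killing vector $J$ that preserves $H$, and $J\cdot\nabla\hf$ is a non-zero constant, then}
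\be
\hS=\mathbb R\times Y,\qquad h=dx^2+g_0,\qquad H=H_0,\qquad \hf=-\beta x+{\rm const}.
\label{cyl}
\ee

For the proof, choose the sign of $J$ so that $\hf$ decreases along it. Its flow is complete because $\hS$ is complete. For large $c$ the set $Y'=\{\hf=-c\}\cap\Sigma_\infty$ is a graph over $Y$. The forward orbits from $Y'$ cannot reach $r=r_0$, where $\hf>-c$, so they run to $r=\infty$. The flow embeds $\mathbb R\times Y'$ as an open subset of $\hS$. The metric of this subset is translation invariant, hence complete, and so the subset is all of $\hS$.

The functions $|\nabla\nabla\hf|$, $|\nabla\hf|$ and $|i_{\nabla\hf}H|$ are constant along the orbits. They therefore equal their limits at $r=\infty$, which are $0$, $\beta$ and $0$. It follows that $\hS$ is a metric product along $x=-\hf/\beta$, and that the closed form $H$ is pulled back from the section. All the level sets of $\hf$ thus carry the same metric and three-form. As graphs over $Y$ they converge to $(Y,g_0,H_0)$ when $c\to\infty$, the metrics in $C^1$. By the Arzel\`a-Ascoli theorem a subsequence of these identifications converges in $C^1$ to an isometry taking $H$ to $H_0$. This proves (\ref{cyl}).

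\medskip
Consider first the non-extremal case, with $\Lambda\le0$. Put $X=1-N^2+\alpha^2>0$. Multiplied by $4NW$, the first equation in (\ref{rigid}) reads
\[
0=(1-N^2-\alpha^2)\,d\alpha+2N\alpha\,dN=X\,d\alpha-\alpha\,dX ,
\]
so $2\alpha=sX$ for a constant $s$. The function $\overline W=\frac14[(1-N)^2-\alpha^2]$ is positive, and
\[
W-\overline W=N,\qquad W+\overline W=1-\tfrac12X,\qquad 16\,W\overline W=(1-s^2)X^2 .
\]
Hence $|s|<1$. With $b=\sqrt{1-s^2}$, $u=\frac12\ln(W/\overline W)$ and $Z=1+b\cosh u$ these relations give
\be
N=\frac{b\sinh u}{Z},\qquad \alpha=\frac sZ,\qquad W=\frac{b\,e^{u}}{2Z}.
\label{param}
\ee
Denoting $d/du$ by a prime, one finds
\[
\frac NW=1-e^{-2u},\qquad \frac{N'^2-\alpha'^2}{N^2}=\frac1{\sinh^2u},\qquad (ZN')'=\frac{Z\alpha'^2}{N},\qquad N'>0 .
\]
By the first two relations (\ref{Rhat}) reduces, for $u\ne0$, to
\[
\cR_{ab}(\hf)=(\coth u-1)\,\nabla_a\nabla_bu .
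\]
So $J=\nabla u$ is parallel. It is not zero, since $u\to\infty$ at infinity.

By the last two relations the equation for $N$ in (\ref{pot}) becomes $J\cdot\nabla f=-|J|^2Z'/Z$, which is the same as $J\cdot\nabla\hf=-|J|^2$. Then $\cR_{ab}(\hf)J^aJ^b=0$ gives $i_JH=0$, so $J$ preserves $H$ and (\ref{cyl}) holds. As $Y$ is compact, $u$ is a linear function of $x$ alone, and $J\cdot\nabla\hf=-|J|^2$ fixes its slope. Shifting $x$, we obtain
\be
u=\beta x,\qquad e^{-f}=e^{-\hf}/W=m\,(1+b\cosh\beta x)
\label{nonext}
\ee
with a constant $m>0$. In particular $N$ changes sign on $\hS$. The boundary is therefore not empty, and $\Sigma=\{x\ge0\}$. We write $q=sm$.

\medskip
Consider now the extremal case, with $\Lambda<0$, so that $\mu\ne0$. By (\ref{parallel}) the real vector $J_a=\langle\psi,\gamma_a\psi\rangle$ satisfies $\nabla_aJ_b=-\frac12H_{abc}J^c$. It is therefore a Killing vector, and $i_JH=-dJ$ shows that it preserves $H$. Since $\nabla\cdot J=0$, equation (\ref{skew}) gives $J\cdot\nabla\hf=-2\mu|\psi|^2$, a non-zero constant. So (\ref{cyl}) holds again, and we take $\hf=-\beta x$.

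Here $W=N$ and $\alpha=1-N$, and the Maxwell equation $\nabla\cdot(e^{-f}E)=0$ becomes
\[
(\partial_x^2+\beta\partial_x+\Delta_Y)\,N^{-1}=0
\]
on the whole cylinder. The average of $N^{-1}$ over $Y$ is then $1+me^{-\beta x}$, and positivity requires $m\ge0$. The coefficient of a non-constant eigenfunction of $\Delta_Y$ is a combination of $e^{p_+x}$ and $e^{p_-x}$ with $p_+>0$ and $p_-<-\beta$. Because $N^{-1}$ is positive, this coefficient is bounded by a constant times the average for all $x\in\mathbb R$, and so it vanishes. We are left with
\be
N^{-1}=1+me^{-\beta x},\qquad e^{-f}=e^{\beta x}+m ,
\label{ext}
\ee
and we write $q=\pm m$, according to the sign of $F$.

\medskip
In both (\ref{nonext}) and (\ref{ext}) the function $w=e^{-f}$ obeys $dw=\beta Nw\,dx$. Using it as the radial coordinate we arrive at our result.

\medskip\noindent
\textbf{Theorem.} \emph{For $\Lambda<0$, every static background (\ref{static}) satisfying (i)--(iv) is the exterior region of}
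\begin{align}
ds^2&=-N^2dt^2+\frac{dw^2}{\beta^2w^2N^2}+g_0,\qquad N^2=1-\frac{2m}{w}+\frac{q^2}{w^2},\nonumber\\
e^{-2\phi}&=w,\qquad F=\sqrt2\,d\Big(\frac qw\Big)\wedge dt,\qquad H=H_0,\qquad m\ge|q| ,
\label{solution}
\end{align}
\emph{where $m=0$ is the vacuum. For $\Lambda=0$ the same holds, with $m>|q|$, unless $N+\alpha\equiv1$ or $N-\alpha\equiv1$. In particular it holds whenever one component of the horizon is non-degenerate.}

\medskip
The solutions (\ref{solution}) themselves are known \cite{2d,MNY,GS,CDG}, and they satisfy (i)--(iv) with $\delta=\beta$. What is new is that there are no others. The function $W$ is the one used as a conformal factor in Einstein-Maxwell theory \cite{charged}, and degenerate horizons were treated as extra ends in \cite{degenerate}. Surface terms were expressed through the boundary Dirac operator in \cite{boundary}. Spinorial energy theorems with a dilaton exist in two dimensions \cite{PS} and for asymptotically Euclidean weighted manifolds \cite{BO}, and a static uniqueness theorem is known in the latter setting \cite{McC}. Neither covers the cylindrical end with growing weight, which is handled here by (\ref{flux}) and (\ref{gauss}).

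For $H=F=0$ the Euclidean section is a steady Ricci soliton. The product of the cigar with a flat space was characterized in \cite{Deruelle} assuming non-negative sectional curvature. Our theorem needs no curvature sign, but it uses staticity. Chan and Lai \cite{CL} have recently applied the positive mass theorem to the Bryant soliton, which has different asymptotics.

\subsection*{Characteristics of the Solutions and Role of the Assumptions.}

In five dimensions the Einstein metric is $w^{2/3}$ times the string metric. Set $w=(y/\ell)^3$, $\lambda=\beta^2\ell^2/9=(4k-\Lambda\ell^2)/9$ and $t=\ell\sqrt\lambda\,\tilde t$. Then (\ref{solution}) becomes
\be
ds_E^2=-y^2U\,d\tilde t^{\,2}+\frac{dy^2}{U}+y^2d\Omega_3^2,\quad
U=\lambda-\frac M{y^3}+\frac{Q^2}{y^6},\quad \phi=-\frac32\ln\frac y\ell ,
\label{einstein}
\ee
with $M=2m\lambda\ell^3$ and $Q^2=q^2\lambda\ell^6$. This is the family of \cite{CDG}. The maximal symmetry of the three-space, the logarithmic dilaton and the absence of a magnetic field, all assumed there for the charged solutions, now follow from the field equations and (i)--(iv). The temperature with respect to $t$ is
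\[
T=\frac{1}{2\pi}\frac{dN}{dx}\Big|_{x=0}=\frac{\beta}{2\pi}\,\frac{\sqrt{m^2-q^2}}{m+\sqrt{m^2-q^2}} .
\]
So no static black hole obeying (i)--(iv) is hotter than $\beta/4\pi$, and all the neutral ones have exactly this temperature. For $D=10$, $\Lambda=0$ and $Y=S^3\times T^5$ the theorem gives the uniqueness of the non-extremal NS five-brane throat.

Regularity of the horizon cannot be omitted, even with maximal symmetry. Let $k=0$ and $\Theta=\tanh(\beta x/2)$. For $p_0^2+3p_1^2=1$ the spacelike version of Mueller's solution \cite{Mueller},
\[
ds^2=-\Theta^{2p_0}dt^2+dx^2+\Theta^{2p_1}g_0,\qquad e^{-f}=\Theta^{-p_0-3p_1}\sinh\beta x ,
\]
solves (\ref{eom}) with $H=F=0$ and satisfies (i). For $p_1\ne0$ it is singular at $x=0$ and its dilaton is not linear in $\ln y$. The fall-off matters as well. Ivey's solitons on $\mathbb R^2\times S^3$ \cite{Ivey} continue to regular metric-dilaton black holes with $k=1$, whose spheres grow without bound in the string frame. The Birkhoff-type statement of \cite{CDG} therefore cannot hold without boundary conditions.

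Condition (iv) excludes the horizonless soliton $-dt^2+dx^2+\Theta^2d\varphi^2+g_{T^2}$, with $e^{-f}=\cosh^2(\beta x/2)$ and $\varphi$ of period $4\pi/\beta$. It satisfies (i)--(iii), but its fermions are antiperiodic in $\varphi$. A time component of $H$ would admit the charged black string of \cite{HH} times $T^2$.

Finally, the exception made for $\Lambda=0$ is necessary. The multi-centre solutions \cite{CHS,Tseytlin} on punctured $\mathbb R^4$ have
\[
h=\mathcal H\,d\vec x^{\,2},\qquad \mathcal H=\sum_i\frac{n_i}{|\vec x-\vec x_i|^2},\qquad
\frac1N=1+\sum_i\frac{m_i}{|\vec x-\vec x_i|^2},\qquad n_i,m_i>0,
\]
with $\alpha=1-N$, $e^f=N\mathcal H$ and $H$ the flat dual of $d\mathcal H$. They satisfy (i)--(iv) with $Y=S^3$. By the theorem they have no counterpart for any $\Lambda<0$.

\section*{Cosmological Implications}

Within our assumptions (\ref{einstein}) is the only static subcritical bulk with these three-spaces, so the motion of a brane in it can be discussed once and for all. Take a $Z_2$ symmetric brane at $y=R(\tau)$, with total energy density $\rho$ and pressure $p$ in the Einstein frame. These may depend on the dilaton in any way. The spatial and temporal junction conditions are \cite{CDG,CDG2}
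\[
\Pi\equiv\sqrt{U+\dot R^2}=\frac{4\pi G}{3}\rho R,\qquad
\frac1R\frac{d}{dR}(R\,\Pi)=-\frac{4\pi G}3(2\rho+3p).
\]
Together they give $d\Pi/dR=-4\pi G(\rho+p)$. Differentiating $\dot R^2=\Pi^2-U$ we obtain
\be
\ddot R=-\frac{16\pi^2G^2}{3}\,\rho\,(\rho+p)\,R-\frac{3}{2R^7}\big(MR^3-2Q^2\big).
\ee
Since $M\ge2|Q|\sqrt\lambda$, the event horizon satisfies $y_+^3\ge M/2\lambda\ge2Q^2/M$. The last term is therefore negative for $R>y_+$, and a brane obeying the weak energy condition always decelerates outside the horizon. This agrees with the earlier findings. The accelerating phase of \cite{CDG} violates the temporal junction condition, as its authors point out, and the models of \cite{CDG2} contain a component with negative energy density or a phantom equation of state.

\section*{Summary and Discussion}

We have shown that in subcritical dimensions a regular static black hole satisfying (i)--(iv), with magnetic Kalb-Ramond field, is determined by its asymptotic vacuum, its mass and its electric charge. This excludes scalar hair, non-uniform horizons and equilibria of several black holes, extremal ones included. In the critical case the same holds for non-extremal black holes. The proof rests on two facts. The dilaton shift (\ref{W}) turns the scalar constraint into the sum of squares (\ref{V}), and it removes the linear terms from (\ref{Rhat}), so that the spinorial surface term cannot be positive.

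Several questions remain open. For $\Lambda>0$, which is possible when $k=1$, the eigenvalue $\mu$ is imaginary and (\ref{div}) fails. We have not classified the black holes whose spin structure violates (iv), nor those with rotation or an electric Kalb-Ramond field. All our statements concern the action at leading order in $\alpha'$.

\end{document}
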